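\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\TL}{\mathcal{T\!L}}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\pres}[2]{\langle #1:#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Presentations for Temperley-Lieb algebras,\\ one string at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the classical presentation of the Temperley-Lieb algebra, over any commutative ring and for any parameter, by an induction that erases one string from a tangle. The argument uses no normal forms and no counting. We deduce the presentation of the Temperley-Lieb monoid, as well as a second presentation due to East, in which two families of relations turn out to be redundant.
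\end{abstract}

\section{Introduction}

The algebras of Temperley and Lieb \cite{TL} arose in statistical mechanics, and entered the theory of subfactors and of knots through the work of Jones and Kauffman \cite{Jones,K87,K90}. Their early history is surveyed in \cite{DG}. They have two descriptions, one by planar tangles and one by generators and relations, and much of their usefulness rests on the fact that the two agree.

There are several proofs of this fact; see \cite[Theorem 4.3]{K90}, \cite[Theorem 5.34]{KT}, \cite[Section 2]{RSA} and \cite{Y}. The standard one, given in detail by Ridout and Saint-Aubin \cite{RSA}, has four steps. Words are reduced to the normal form of Jones \cite{Jones}; normal forms are matched with lattice paths; tangles are matched with the same paths; and a separate argument shows that every tangle is a product of generators. Borisavljevi\'c, Do\v sen and Petri\'c \cite{BDP} instead recover the normal form from the tangle. East \cite{East} first finds presentations for two submonoids of the Temperley-Lieb monoid, combines them into a new presentation for the whole monoid, and then converts this into the classical one.

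Here we replace these steps by a single induction. Every tangle of degree $m$ has a string joining two consecutive boundary points $a$ and $a+1$, with $a\leq m$. The tangle is then equal to $e_ae_{a+1}\cdots e_{m-1}$ times the smaller tangle left by erasing this string. Repeating this assigns a word to each tangle. One identity shows that, modulo the relations, the choice of string is irrelevant, and a second shows that the resulting words span the abstract algebra. That is the whole proof. The preparatory lemmas are in Sections \ref{ss:short} and \ref{s:r}, and the induction is in Section \ref{s:first}. It applies directly to the algebra, with any parameter $\delta$, including $0$. In Section \ref{s:second} we derive East's presentation from the classical one, without using his submonoids. We thus recover the three main theorems of \cite{East}.

The ingredients have precedents. That multiplication by $e_a\cdots e_{m-1}$ inserts a string (Lemma \ref{l:insert}) was observed, up to a reflection, by Morrison \cite[Section 4]{M}. He used it to compute the coefficients of Jones-Wenzl idempotents, by a method he notes is essentially that of Frenkel and Khovanov \cite{FK}. A similar step occurs in East's factorisation of right-simple tangles. Lemma \ref{l:span} is a form of the first step towards Jones's normal form, and Lemma \ref{l:swap} is a variant of East's relation (L2). The substitutions used in Section \ref{s:second} are East's as well. What we add is the observation that Lemmas \ref{l:insert}--\ref{l:swap} already prove the theorem, together with the short passage to the second presentation.

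\section{Preliminaries and statement of the main results}

Throughout, $n\geq2$ is an integer, $\Bbbk$ is a commutative ring with identity, and $\delta\in\Bbbk$ is arbitrary.

\subsection{Temperley-Lieb monoids and algebras}

Let $m\geq0$. In the rectangle $[0,m+1]\times[0,1]$, mark the points $P_i=(i,1)$ and $P_i'=(i,0)$ for $1\leq i\leq m$. A \emph{tangle of degree $m$} consists of $m$ disjoint smooth simple arcs, its \emph{strings}, which join the marked points in pairs and otherwise lie in the interior. We identify tangles that can be deformed into each other through tangles, and write $\TL_m$ for the resulting set. The only member of $\TL_0$ is the empty tangle $\varnothing$.

To form the product $\alpha\beta$, place $\alpha$ above $\beta$ and discard any closed loops. This makes $\TL_m$ the \emph{Temperley-Lieb monoid}. The \emph{Temperley-Lieb algebra} $\TL_m(\Bbbk,\delta)$ is the free $\Bbbk$-module on $\TL_m$, with product $\alpha\star\beta=\delta^l\,\alpha\beta$, where $l$ is the number of loops discarded. By adding a vertical string on the right, we regard $\TL_{m-1}$ as a submonoid of $\TL_m$, and similarly for the algebras. Reflection in the line $y=\frac12$ reverses products.

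For $1\leq i<n$ we need three elements of $\TL_n$.
\begin{itemize}
\item The tangle $\ol e_i$ joins $P_i$ to $P_{i+1}$ and $P_i'$ to $P_{i+1}'$. Its other strings are vertical.
\item The tangle $\ol\lam_i$ joins $P_i$ to $P_{i+1}$ and $P_{n-1}'$ to $P_n'$. Its other strings run from top to bottom.
\item The tangle $\ol\rho_i$ is the reflection of $\ol\lam_i$.
\end{itemize}

\subsection{Presentations}

Let $X^*$ be the free monoid on a set $X$, and $\Omega^\sharp$ the congruence generated by a set $\Omega$ of relations $u=v$ between words. A surjective morphism $X^*\to M$ \emph{gives the presentation} $\pres X\Omega$ of the monoid $M$ if its kernel is $\Omega^\sharp$. For algebras we replace $X^*$ by the free algebra $\Bbbk[X^*]$, and $\Omega^\sharp$ by the ideal generated by the differences $u-v$.

\subsection{Statement of the main results}

Let $E=\{e_1,\ldots,e_{n-1}\}$, and let $\Xi_\delta$ consist of the relations
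\begin{align}
e_i^2&=\delta e_i &&\text{for all $i$,}\tag{E1}\\
e_ie_j&=e_je_i &&\text{if $|i-j|>1$,}\tag{E2}\\
e_ie_je_i&=e_i &&\text{if $|i-j|=1$.}\tag{E3}
\end{align}
When $\delta=1$ these are monoid relations, and we denote them by $\Xi$.

\begin{thm}\label{t:alg}
The algebra morphism $\Bbbk[E^*]\to\TL_n(\Bbbk,\delta)$ with $e_i\mapsto\ol e_i$ gives the presentation $\pres E{\Xi_\delta}$.
\end{thm}

\begin{thm}\label{t:mon}
The monoid morphism $E^*\to\TL_n$ with $e_i\mapsto\ol e_i$ gives the presentation $\pres E\Xi$.
\end{thm}

East's presentation has generators $L=\{\lam_1,\ldots,\lam_{n-1}\}$ and $R=\{\rho_1,\ldots,\rho_{n-1}\}$. Its set of relations $\Omega$ is as follows, with all subscripts between $1$ and $n-1$:
\begin{align}
\lam_i\lam_{n-1}&=\lam_i, & \rho_{n-1}\rho_i&=\rho_i, \tag{L1, R1}\\
\lam_i\lam_j&=\lam_{j+2}\lam_i, & \rho_j\rho_i&=\rho_i\rho_{j+2}\quad\text{if $i\leq j\leq n-3$,} \tag{L2, R2}\\
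\lam_{n-2i+1}^i\lam_{n-2i}&=\lam_{n-2i+1}^i, & \rho_{n-2i}\rho_{n-2i+1}^i&=\rho_{n-2i+1}^i, \tag{L3, R3}
\end{align}
and
\begin{align}
\rho_i\lam_j&=\lam_{n-1}\lam_j\rho_{i-2} &&\text{if $j\leq i-2$,}\tag{RL1}\\
\rho_i\lam_j&=\lam_{n-1}=\rho_{n-1} &&\text{if $|i-j|\leq1$,}\tag{RL2}\\
\rho_i\lam_j&=\lam_{n-1}\lam_{j-2}\rho_i &&\text{if $j\geq i+2$.}\tag{RL3}
\end{align}
Let $\Omega_0$ be $\Omega$ with (L3) and (R3) omitted.

\begin{thm}\label{t:LR}
The morphism $\phi:(L\cup R)^*\to\TL_n$ with $\lam_i\mapsto\ol\lam_i$ and $\rho_i\mapsto\ol\rho_i$ gives both of the presentations $\pres{L\cup R}\Omega$ and $\pres{L\cup R}{\Omega_0}$.
\end{thm}

\subsection{Partitions and short strings}\label{ss:short}

Number the marked points of a tangle of degree $m$ clockwise, so that $P_1,\ldots,P_m,P_m',\ldots,P_1'$ become $1,\ldots,2m$. The strings partition these numbers into pairs. For $1\leq a\leq m$, a string joining $a$ to $a+1$ will be called \emph{short at $a$}. The case $a=m$, a string from $P_m$ to $P_m'$, is included.

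The only topology we use is the Jordan-Schoenflies theorem: a string cuts the rectangle into two discs, and can be pushed across either disc until it is as close to the boundary as we please. In particular, two strings cannot have endpoints $\{w,y\}$ and $\{x,z\}$ with $w<x<y<z$. Also, a string that is short at $a$ cuts off a disc that meets no other string. It can therefore be pushed so close to the boundary that it avoids any given deformation of the others.

Hence erasing this string, and sliding the remaining endpoints along the boundary into position, is a bijection from the tangles in $\TL_m$ with a short string at $a$ onto $\TL_{m-1}$. We write its inverse as $\beta\mapsto\beta^{(a)}$. Thus $\beta^{(a)}$ is obtained from $\beta$ by adding $2$ to the number of each point $x\geq a$, and drawing a new string from $a$ to $a+1$. Note that $\beta^{(m)}$ is $\beta$ with a vertical string added on the right.

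\begin{lemma}\label{l:short}
Every tangle of degree $m\geq1$ has a short string.
\end{lemma}

\begin{proof}
Let $a+1$ be the least point that is the larger endpoint of its string. There are only $m$ smaller endpoints, so $1\leq a\leq m$. If $a+1$ were joined to a point less than $a$, then its string would cross the string from $a$, which would end beyond $a+1$. So $a+1$ is joined to $a$.
\end{proof}

It follows that a tangle is determined by its partition. Indeed, two tangles with the same partition have short strings at a common point, and we may erase these and use induction.

\section{The elements $r_{a,b}$}\label{s:r}

Let $A$ be the $\Bbbk$-algebra defined by $\pres E{\Xi_\delta}$. For $0\leq m\leq n$, let $A_m$ be the unital subalgebra generated by the $e_i$ with $i<m$. The tangles $\ol e_i$ satisfy the defining relations: stacking $\ol e_i$ on itself creates one loop, distant arcs slide past each other, and (E3) straightens a zigzag. So there is a morphism
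\[
\Psi:A\to\TL_n(\Bbbk,\delta),\qquad e_i\mapsto\ol e_i.
\]
For $1\leq a\leq b\leq n$, put
\[
r_{a,b}=e_ae_{a+1}\cdots e_{b-1}\in A_b.
\]
Then $r_{a,a}=1$ and $r_{a,b}\,r_{b,c}=r_{a,c}$. We need three facts about these elements, of which only the first concerns tangles.

\begin{lemma}\label{l:insert}
If $1\leq a\leq m\leq n$ and $\beta\in\TL_{m-1}$, then $\Psi(r_{a,m})\star\beta=\beta^{(a)}$.
\end{lemma}

\begin{proof}
For $a=m$ this is our identification of $\beta$ with $\beta^{(m)}$. So it is enough to show that $\ol e_a\star\beta^{(a+1)}=\beta^{(a)}$ for $a<m$. In this product, the string of $\beta^{(a+1)}$ that ends at $a$ continues along the lower arc of $\ol e_a$, and then along the short string, to end at $a+2$; see Figure \ref{f:slide}. (If $a=m-1$, the point $a+2$ is on the bottom edge.) The upper arc of $\ol e_a$ is a new short string at $a$. No other endpoint moves, and no loop is formed.
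\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw[dotted] (-.6,0)--(2.6,0);
\draw[thick] (0,1.5) arc (180:360:.5);
\draw[thick] (0,-1.2)--(0,0) arc (180:0:.5) arc (180:360:.5)--(2,1.5);
\foreach \x in {0,1,2} {\fill (\x,1.5) circle (.07); \fill (\x,0) circle (.07);}
\node at (0,1.85) {\scriptsize $a$};
\node at (1,1.85) {\scriptsize $a+1$};
\node at (2,1.85) {\scriptsize $a+2$};
\node[left] at (-.7,.75) {$\ol e_a$};
\node[left] at (-.7,-.65) {$\beta^{(a+1)}$};
\node at (3.6,.15) {$=$};
\begin{scope}[shift={(5,0)}]
\draw[thick] (0,1.5) arc (180:360:.5);
\draw[thick] (0,-1.2) .. controls (0,.1) and (2,.2) .. (2,1.5);
\foreach \x in {0,1,2} {\fill (\x,1.5) circle (.07);}
\node at (0,1.85) {\scriptsize $a$};
\node at (1,1.85) {\scriptsize $a+1$};
\node at (2,1.85) {\scriptsize $a+2$};
\node[right] at (2.4,.15) {$\beta^{(a)}$};
\end{scope}
\end{tikzpicture}
\caption{Multiplication by $\ol e_a$ moves a short string from $a+1$ to $a$.}
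\label{f:slide}
\end{figure}

\begin{lemma}\label{l:span}
If $1\leq m\leq n$, then $A_m=\sum_{a=1}^m r_{a,m}A_{m-1}$.
\end{lemma}

\begin{proof}
The sum lies in $A_m$ and contains $r_{m,m}=1$, so it suffices to show that it is closed under left multiplication by each $e_i$ with $i<m$. This follows from
\begin{equation}\label{e:left}
e_i\,r_{a,m}=
\begin{cases}
r_{a,m}\,e_i&\text{if $i\leq a-2$,}\\
r_{i,m}&\text{if $i=a-1$,}\\
\delta\, r_{a,m}&\text{if $i=a$,}\\
r_{i,m}\,r_{a,i-1}&\text{if $i\geq a+1$,}
\end{cases}
\end{equation}
since the right-hand factors in the first and last cases belong to $A_{m-1}$. The first three cases are immediate. In the last, $r_{a,i-1}$ commutes with $e_i$ and with $r_{i,m}$, and $r_{i,m}$ begins with $e_i$. So (E3) gives
\[
e_i\,r_{a,m}=r_{a,i-1}\,e_ie_{i-1}\,r_{i,m}=r_{a,i-1}\,r_{i,m}=r_{i,m}\,r_{a,i-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:swap}
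If $a\geq1$ and $a+2\leq b\leq m\leq n$, then $r_{a,m}\,r_{b-2,m-1}=r_{b,m}\,r_{a,m-1}$.
\end{lemma}

\begin{proof}
Since $r_{b,m}$ commutes with $e_1,\ldots,e_{b-2}$, relation (E3) gives
\[
r_{a,m}\,e_{b-2}=r_{a,b-2}\,(e_{b-2}e_{b-1}e_{b-2})\,r_{b,m}=r_{a,b-1}\,r_{b,m}=r_{b,m}\,r_{a,b-1}.
\]
Multiply on the right by $r_{b-1,m-1}$.
\end{proof}

\section{The first presentation}\label{s:first}

We lift each tangle to $A$ by erasing short strings, in any order.

\begin{lemma}\label{l:lift}
There are elements $x_\alpha\in A_m$, for $0\leq m\leq n$ and $\alpha\in\TL_m$, such that $x_\varnothing=1$ and
\begin{equation}\label{e:lift}
x_{\beta^{(a)}}=r_{a,m}\,x_\beta\qquad\text{whenever $1\leq a\leq m$ and $\beta\in\TL_{m-1}$.}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$, taking \eqref{e:lift} as the definition. By Lemma \ref{l:short}, each $\alpha\in\TL_m$ has the form $\beta^{(a)}$, and $\beta$ is determined by $\alpha$ and $a$. It remains to see that the choice of $a$ does not matter.

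Suppose $\alpha=\beta^{(a)}=\gamma^{(b)}$ with $a<b$. The two short strings are disjoint, so $b\geq a+2$. Erasing both leaves a tangle $\eta\in\TL_{m-2}$ with $\beta=\eta^{(b-2)}$ and $\gamma=\eta^{(a)}$. By induction and Lemma \ref{l:swap},
\[
r_{a,m}\,x_\beta=r_{a,m}\,r_{b-2,m-1}\,x_\eta=r_{b,m}\,r_{a,m-1}\,x_\eta=r_{b,m}\,x_\gamma.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:alg}]
We claim that for each $m$ the elements $x_\alpha$ ($\alpha\in\TL_m$) span $A_m$ and satisfy $\Psi(x_\alpha)=\alpha$. This is clear for $m=0$. By \eqref{e:lift}, the first assertion passes from $m-1$ to $m$ by Lemma \ref{l:span}, and the second by Lemma \ref{l:insert}. Taking $m=n$, we see that $\Psi$ is bijective, with inverse the linear map $\alpha\mapsto x_\alpha$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:mon}]
Let $M=E^*/\Xi^\sharp$, and take $\Bbbk=\mathbb Z$ and $\delta=1$. Then $A$ is the monoid ring $\mathbb Z[M]$, and $\Psi:\mathbb Z[M]\to\mathbb Z[\TL_n]$ is the linear extension of the morphism $M\to\TL_n$ with $e_i\mapsto\ol e_i$. Since $\Psi$ is bijective, so is this morphism.
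\end{proof}

\section{The second presentation}\label{s:second}

To prove Theorem \ref{t:LR}, we check that its relations hold, and then recover the classical relations from them. Applying Lemma \ref{l:insert} to the identity of $\TL_{n-1}$, and reflecting, gives
\begin{equation}\label{e:words}
\ol\lam_i=\ol e_i\cdots\ol e_{n-1},\qquad \ol\rho_i=\ol e_{n-1}\cdots\ol e_i,\qquad\text{and hence}\qquad\ol\lam_i\ol\rho_i=\ol e_i.
\end{equation}
The last equation uses (E1) once, and then (E3) from the middle outwards.

\begin{lemma}\label{l:hold}
All the relations in $\Omega$ hold in $\TL_n$.
\end{lemma}

\begin{proof}
We omit bars, put $\lam_n=\rho_n=1$, and use the identities of Section \ref{s:r} with $\delta=1$. Since $\lam_i=r_{i,n}$, equation \eqref{e:left} shows that
\begin{equation}\label{e:near}
e_i\lam_j=\lam_i\qquad\text{if $|i-j|\leq1$.}
\end{equation}

Relation (L1) follows from (E1). For (L2), take $(a,b,m)=(i,j+2,n)$ in Lemma \ref{l:swap}, and multiply on the right by $e_{n-1}$. For (RL2), repeated use of \eqref{e:near} gives
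\[
\rho_i\lam_j=\rho_{i+1}\lam_i=\cdots=\rho_n\lam_{n-1}=\lam_{n-1}=\rho_{n-1}.
\]

Next let $j\leq i-2$, and put $p=e_j\cdots e_{i-2}$. Then $p=\lam_j\rho_{i-2}$ by \eqref{e:words}, and $p$ commutes with $\rho_i$ and $\lam_{n-1}$. So
\[
\rho_i\lam_j=p\,\rho_i\lam_{i-1}=p\,\lam_{n-1}=\lam_{n-1}\,p.
\]
This proves (RL1), and reflecting the equation $\rho_i\lam_j=p\,\lam_{n-1}$ proves (RL3).

For (L3) we use induction on $i$. Put $k=n-2i+1$ and $u=\lam_{k+2}^{i-1}$, read as $1$ when $i=1$. Then $u\lam_{k+1}=u$, trivially if $i=1$ and by induction otherwise. Also $\lam_k^i=u\lam_k$ by (L2), and $u$ commutes with $e_k$. Hence $\lam_k^i=e_ku\lam_{k+1}=ue_k$, and \eqref{e:near} gives $\lam_k^i\lam_{k-1}=u\lam_k=\lam_k^i$.

Finally, (R1)--(R3) are the reflections of (L1)--(L3).
\end{proof}

Now let $N=(L\cup R)^*/\Omega_0^\sharp$, and put $f_i=\lam_i\rho_i\in N$.

\begin{lemma}\label{l:f}
The elements $f_1,\ldots,f_{n-1}$ generate $N$, and satisfy the relations $\Xi$.
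\end{lemma}

\begin{proof}
By (RL2), (L1) and (R1), we have $f_{n-1}=\lam_{n-1}=\rho_{n-1}$, and
\[
f_i\lam_j=\lam_i\quad\text{and}\quad\rho_jf_i=\rho_i\qquad\text{if $|i-j|\leq1$.}
\]
Taking $j=i+1$, downward induction on $i$ shows that the $f_i$ generate $N$. The same equations give $f_i^2=(f_i\lam_i)\rho_i=f_i$, and $f_if_jf_i=(f_i\lam_j)(\rho_jf_i)=f_i$ if $|i-j|=1$. If $j\geq i+2$, then (RL3), (RL1) and (L1) give
\[
f_if_j=\lam_i\lam_{j-2}\,\rho_i\rho_j\qquad\text{and}\qquad f_jf_i=\lam_j\lam_i\,\rho_{j-2}\rho_i,
\]
and these are equal by (L2) and (R2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:LR}]
By Lemma \ref{l:hold} we have $\Omega_0^\sharp\subseteq\Omega^\sharp\subseteq\ker(\phi)$. So $\phi$ induces a morphism $\phi':N\to\TL_n$, which sends $f_i$ to $\ol e_i$ by \eqref{e:words}. By Theorem \ref{t:mon} and Lemma \ref{l:f}, there is a surjective morphism $\theta:\TL_n\to N$ with $\ol e_i\mapsto f_i$. The composite $\phi'\circ\theta$ fixes the generators $\ol e_i$, and so is the identity. Thus $\theta$ is bijective, with inverse $\phi'$. It follows that $\phi$ is surjective, and that $\Omega_0^\sharp=\Omega^\sharp=\ker(\phi)$.
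\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{BDP}
M.~Borisavljevi\'c, K.~Do\v sen, and Z.~Petri\'c.
Kauffman monoids.
\emph{J. Knot Theory Ramifications}, 11(2):127--143, 2002.

\bibitem{DG}
S.~Doty and A.~Giaquinto.
Origins of the Temperley-Lieb algebra: early history.
arXiv:2307.11929, 2023.

\bibitem{East}
J.~East.
Presentations for Temperley-Lieb algebras.
arXiv:2101.02862, 2021.

\bibitem{FK}
I.~B. Frenkel and M.~G. Khovanov.
Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$.
\emph{Duke Math. J.}, 87(3):409--480, 1997.

\bibitem{Jones}
V.~F.~R. Jones.
Index for subfactors.
\emph{Invent. Math.}, 72(1):1--25, 1983.

\bibitem{KT}
C.~Kassel and V.~Turaev.
\emph{Braid groups}, volume 247 of \emph{Graduate Texts in Mathematics}.
Springer, New York, 2008.

\bibitem{K87}
L.~H. Kauffman.
State models and the Jones polynomial.
\emph{Topology}, 26(3):395--407, 1987.

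\bibitem{K90}
L.~H. Kauffman.
An invariant of regular isotopy.
\emph{Trans. Amer. Math. Soc.}, 318(2):417--471, 1990.

\bibitem{M}
S.~Morrison.
A formula for the Jones-Wenzl projections.
arXiv:1503.00384, 2015.

\bibitem{RSA}
D.~Ridout and Y.~Saint-Aubin.
Standard modules, induction and the structure of the Temperley-Lieb algebra.
\emph{Adv. Theor. Math. Phys.}, 18(5):957--1041, 2014.

\bibitem{TL}
H.~N.~V. Temperley and E.~H. Lieb.
Relations between the ``percolation'' and ``colouring'' problem and other graph-theoretical problems associated with regular planar lattices: some exact results for the ``percolation'' problem.
\emph{Proc. Roy. Soc. London Ser. A}, 322(1549):251--280, 1971.

\bibitem{Y}
S.~Yamagami.
A categorical and diagrammatical approach to Temperley-Lieb algebras.
arXiv:math/0405267, 2004.

\end{thebibliography}

\end{document}
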